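\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{algo}[equation]{Algorithm}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\proj}{\mathbb P}
\newcommand{\B}{\mathbf B}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\chara}{char}

\title[Minimal normal crossings models of superelliptic curves]{A short construction of minimal regular normal crossings models of superelliptic curves}
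\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a cyclic cover of the projective line over a complete discretely valued field with perfect residue field, of degree prime to the residue characteristic. Obus and Srinivasan described the minimal regular normal crossings model of $X$ by an explicit list of Mac Lane valuations. We give a short proof of their theorem, with a simpler rule for producing the list: subdivide each edge of a finite tree by a continued fraction, and then delete the vertices of one special type.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $K$ be a complete discretely valued field with valuation ring $\mc O_K$ and perfect residue field $k$, and let $X/K$ be a smooth projective geometrically integral curve of positive genus. Among the regular models of $X$ with normal crossings there is one that all the others dominate. When $X$ is superelliptic, one would like to read this model off from an equation for $X$. The following theorem of Obus and Srinivasan \cite[Theorem~1.1]{OS25} does so, and our purpose is to give it a short proof.

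\begin{theorem}[see Theorem~\ref{Tmin}]\label{Tmain}
Suppose $X\to\proj^1_K$ is a $\Z/d$-cover and $\chara k\nmid d$. Then the minimal regular normal crossings model of $X$ is the normalization in $K(X)$ of a normal model of $\proj^1_K$ whose components are given by an explicit finite set $V_{\min}$ of Mac Lane valuations.
\end{theorem}

The word ``explicit'' has the same meaning here as in \cite{OS25}. The input is an equation $z^d=f(t)$, together with Mac Lane's key polynomials for the irreducible factors of $f$. The output is obtained from greatest common divisors and continued fractions, without blowing up or normalizing anything. The curve may need a wild extension of $K$ to become semistable. Positive genus is assumed because $\proj^1_K$ has no model dominated by all the others; genus zero is also set aside in \cite[\S8.1]{OS25}.

\subsection{A summary of the construction and the proof}\label{Ssummary}

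The factors of $f$ and their key polynomials span a finite tree $T$ of valuations. Along an edge of $T$ the value of $f$ is an affine function, and this function determines a sublattice of $\Z^2$. The Hirzebruch--Jung subdivision for this lattice selects finitely many valuations on the edge. Together these form a set $V_{\reg}$ (Algorithm~\ref{Areg}), and $V_{\min}$ is obtained by deleting certain vertices of $T$, which we call \emph{folds} (Definition~\ref{Dfold}).

Two observations keep the proof short. First, crossings, cusps, specializations of branch points and general points of the special fiber can all be treated as the same kind of point, provided that a horizontal divisor may serve as one of the two coordinate axes. A single local statement (Proposition~\ref{Plocal}) then gives regularity everywhere. We prove it by counting the extensions of a valuation of rank two.

Second, we do not start from the Gauss valuation, which may have nothing to do with $X$. We choose $t$ so that the edge of $T$ leading to $\infty$ behaves like every other terminal edge. At each vertex of $T$ there are then at least three points that are either crossings or branch points of the residual cover. A cyclic cover of $\proj^1_k$ by $\proj^1_k$ has at most two branch points, and this leaves only one way for a component to be contractible.

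\subsection{Relationship with earlier work}\label{Srelated}

Explicit models were found for semistable hyperelliptic curves in \cite{DDMM}, for $\Delta_v$-regular curves in \cite{Dok}, and for all hyperelliptic curves in residue characteristic other than $2$ in \cite{Mus}. Mac Lane's valuations \cite{Mac} were applied to models of $\proj^1_K$ in \cite{Rut,OW,OS22}, and to models of superelliptic curves in \cite{KW}. Regular models of cyclic covers can also be built by blowing up the base and resolving tame cyclic quotient singularities, as in \cite{OSS}; the result need not be minimal.

The closest work is of course \cite{OS25}. We use none of its results, but we use several of its ideas. Our tree is essentially the one built in the first two steps of its algorithm, which follows \cite[Algorithm~3.12]{KW}. The invariants $N,e,s$ of an edge, the search for local parameters among monomials in $\psi,\phi,z$, the formula \eqref{Er}, and the use of ramified points to prevent contraction all appear in \cite{OS25}. Our subdivisions play the role of its links, tails and branch point tails. The difference is that Proposition~\ref{Plocal} replaces the four regularity criteria of \cite[\S7]{OS25} together with the smoothness and intersection computations behind them, and Proposition~\ref{Pfold} replaces the case analysis of \cite[\S9]{OS25}. The two recipes differ, but they describe the same model, since that model is unique.

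The material in \S\ref{Sregular} and \S\ref{Smaclane} is known. Describing key polynomials by minimality of degree goes back to \cite{Oku,APZ}, and Lemma~\ref{Lvalue} is familiar from the valuative tree \cite{FJ}. We include the short proofs.

\subsection{Outline of the paper}

Sections~\ref{Sregular} and~\ref{Smaclane} contain preliminaries on models and on valuations. The local criterion is proved in \S\ref{Slocal}. We construct $V_{\reg}$ in \S\ref{Sconstruction}, pass to $V_{\min}$ in \S\ref{Sminimal}, and give examples in \S\ref{Sexamples}.

\section*{Notation and conventions}

We write $v_K$ for the valuation on an algebraic closure $\overline K$, normalized so that a uniformizer $\pi$ of $K$ has value $1$. Except in Remark~\ref{Rperfect}, which reduces the general case to this one, $k$ is \emph{algebraically closed}. An extension of $K$ of degree $N$ then has value group $\frac1N\Z$, and $K$ contains the $d$th roots of unity.

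Closed points of the affine line are identified with monic irreducible polynomials in $K[t]$. The cover has Galois group $G$ and equation
\[
z^d=f(t)=\gamma f_1^{n_1}\cdots f_h^{n_h},\qquad \gamma\in K^\times,\quad 0<n_i<d,
\]
where the $f_i$ are distinct closed points. Its branch points are the $f_i$, and also $\infty$ if $d\nmid\deg f$.

Models are normal, flat and projective over $\mc O_K$. A \emph{component} of a model is an irreducible component of its reduced special fiber. A regular model has \emph{normal crossings} if the only singularities of its reduced special fiber are ordinary double points, which we call \emph{nodes}. It has \emph{strict} normal crossings if, in addition, its components are smooth.

\section{Preliminaries on regular models}\label{Sregular}

We use the standard theory of regular arithmetic surfaces \cite[Chapter~9]{Liu}. Let $E$ be a smooth component, of multiplicity $m$, of a regular normal crossings model. If the branches that cross $E$ have multiplicities $m_1,\dots,m_n$, then
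\begin{equation}\label{Eself}
-mE^2=m_1+\dots+m_n .
\end{equation}
An \emph{exceptional curve} is a component $E\cong\proj^1_k$ with $E^2=-1$. On a regular normal crossings model, we call an exceptional curve \emph{contractible} if it contains at most two nodes. Contracting it gives a regular model by Castelnuovo's criterion. That model again has normal crossings, because the branches that crossed $E$ become smooth branches with distinct tangents.

\begin{lemma}\label{Lminimal}\hfill
\begin{enumerate}[\upshape(i)]
\item Distinct exceptional curves on a regular model of $X$ are disjoint.
\item A regular normal crossings model of $X$ with no contractible component is dominated by every regular normal crossings model of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If exceptional curves $E_1\ne E_2$ meet, then $(E_1+E_2)^2\ge0$. The special fiber is then a positive multiple of $E_1+E_2$, and adjunction gives $2g(X)-2<0$. This proves (i).

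For (ii), start with the minimal regular model of $X$, blow up the points where it fails to have normal crossings, and repeat. A regular normal crossings model that dominates one stage dominates the next, because a birational morphism of regular models factors through the blowup of any point over which it is not an isomorphism. So the process stops, at a regular normal crossings model dominated by all the others. Any other one is obtained from it by blowing up closed points, and the last blowup produces a contractible component.
\end{proof}

\begin{remark}\label{Rperfect}
Suppose $k$ is only perfect, and let $K'$ be the completion of the maximal unramified extension of $K$. Normal crossings is defined after extension to $\overline k$. Formation of the minimal regular model commutes with base change to $\mc O_{K'}$ (see \cite[\S9.3]{Liu}), and so do the blowups in the proof above. The valuations of the components of the minimal regular normal crossings model over $K$ are therefore the restrictions of those over $K'$. This set is $G$-stable by uniqueness, so it consists of all extensions to $K(X)$ of a set of valuations of $K(t)$. Thus Theorem~\ref{Tmain} for $K$ follows from Theorem~\ref{Tmain} for $K'$, by restricting the members of $V_{\min}$ to $K(t)$.
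\end{remark}

\section{Preliminaries on Mac Lane valuations}\label{Smaclane}

\subsection{The tree of valuations}

Let $\B$ be the Berkovich projective line over $K$. We need only the following description of it (see \cite[\S1.3, \S4.2]{Ber}). It is a tree containing the closed points of $\proj^1_K$ as endpoints. The \emph{path to} a point will mean the path from $\infty$ to that point. If $\phi$ is a closed point with root $\alpha$, then the interior of the path to $\phi$ consists of the restrictions to $K(t)$ of the valuations
\[
v_{\alpha,\rho}\Big(\sum_i c_i(t-\alpha)^i\Big)=\min_i\big(v_K(c_i)+i\rho\big),\qquad \rho\in\R .
\]
The number $\lambda=v_{\alpha,\rho}(\phi)$ increases continuously from $-\infty$ to $+\infty$ with $\rho$, and we write $[\phi,\lambda]$ for the corresponding point of $\B$. We put $[\phi,-\infty]=\infty$ and $[\phi,+\infty]=\phi$.

A valuation of the function field of a curve is \emph{geometric} if it extends $v_K$ and its residue field is transcendental over $k$. The geometric valuations of $K(t)$ are the $[\phi,\lambda]$ with $\lambda\in\Q$. For such a valuation $v$, the residue field is rational over $k$ by L\"uroth's theorem, and we write $\frac1{e_v}\Z$ for the value group. The \emph{directions} at $v$ are the connected components of $\B\setminus\{v\}$. Each contains closed points. A direction is \emph{finite} if it does not contain $\infty$. We also regard $\B\setminus\{\infty\}$ as a finite direction at $\infty$.

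\begin{lemma}\label{Lvalue}
Suppose the paths to the closed points $\phi$ and $g$ separate at $[\phi,\kappa]$, where $\kappa=+\infty$ if $g=\phi$. Then
\[
[\phi,\lambda](g)=\frac{\deg g}{\deg\phi}\,\min(\lambda,\kappa).
\]
In particular, $[\phi,\lambda](g)=v_K(g(\alpha))$ for $\lambda\ge\kappa$, where $\alpha$ is a root of $\phi$.
\end{lemma}

\begin{proof}
Choose a root $\theta$ of $g$ for which $\rho_0=v_K(\alpha-\theta)$ is largest. The paths separate at $v_{\alpha,\rho_0}$. Let $\sigma$ be a $K$-automorphism of a finite normal extension containing $\alpha$ and $\theta$. Since $v_K(\sigma\alpha-\sigma\theta)=\rho_0$ and $v_K(\alpha-\sigma\theta)\le\rho_0$, we have $v_K(\alpha-\sigma\theta)=\min(\rho_0,v_K(\alpha-\sigma\alpha))$. Hence
$v_{\alpha,\rho}(t-\sigma\theta)=v_{\alpha,\min(\rho,\rho_0)}(t-\sigma\alpha)$. Now average over $\sigma$.
\end{proof}

\subsection{Key polynomials}\label{Skey}

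A closed point $\phi$ in a finite direction at $v$ is a \emph{key polynomial at $v$} if no closed point in that direction has smaller degree. It is then a key polynomial at every later geometric valuation on the path to $\phi$.

\begin{lemma}\label{Lkey}
Let $\phi$ be a key polynomial at $[\phi,\lambda_0]$, with degree $N$ and root $\alpha$. For real $\lambda\ge\lambda_0$ and polynomials $g_j$ of degree less than $N$,
\[
[\phi,\lambda]\Big(\sum_j g_j\phi^j\Big)=\min_j\big(v_K(g_j(\alpha))+j\lambda\big).
\]
The value group of $[\phi,\lambda]$ is therefore $\frac1N\Z+\lambda\Z$.
\end{lemma}

\begin{proof}
No factor of a nonzero $g_j$ lies in the direction of $\phi$, so $[\phi,\lambda](g_j)=v_K(g_j(\alpha))$ by Lemma~\ref{Lvalue}. These values run through $\frac1N\Z$ as $g_j$ varies. For irrational $\lambda$ the nonzero terms of the sum have distinct values, which gives the formula. The general case follows by continuity.
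\end{proof}

\begin{lemma}\label{Ltwo}
Let $\phi$ and $\phi'$ be key polynomials in different directions at a geometric valuation $v$. If $\deg\phi\le\deg\phi'$, then $\deg\phi'=e_v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lkey} for $\phi$, the value group of $v$ is generated by the values of $\phi$ and of the polynomials of smaller degree. None of these has a factor in the direction of $\phi'$, so their values lie in $\frac1{\deg\phi'}\Z$ by Lemma~\ref{Lvalue}. The reverse inclusion is Lemma~\ref{Lkey} for $\phi'$.
\end{proof}

To a closed point $g\neq\infty$ we attach polynomials $\phi_1,\dots,\phi_{n+1}=g$ and points $v_0=\infty,v_1,\dots,v_n$ on the path to $g$, as follows. If $g$ is a key polynomial at $v_{j-1}$, put $\phi_j=g$ and stop. Otherwise, among the key polynomials at $v_{j-1}$ in the direction of $g$, let $\phi_j$ be one whose path follows the path to $g$ furthest, and let $v_j=[\phi_j,\lambda_j]$ be the point where the two paths separate. By Lemma~\ref{Lvalue}, this amounts to maximizing $v_K(\phi_j(\theta))$ for a root $\theta$ of $g$. The maximum exists because $v_K$ is discrete on $K(\theta)$ and, for $N<\deg g$, the span of $1,\dots,\theta^{N-1}$ is closed and does not contain $\theta^N$.

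By the choice of $\phi_j$, every closed point in the direction of $g$ at $v_j$ has degree greater than $\deg\phi_j$. So the process stops, and Lemma~\ref{Ltwo} gives
\begin{equation}\label{Ecusp}
e_{v_j}=\deg\phi_{j+1}>\deg\phi_j\qquad(1\le j\le n).
\end{equation}
We call $v_1,\dots,v_n$ the \emph{predecessors} of $g$, and the direction of $\phi_j$ at $v_j$ the \emph{cusp} of $v_j$. By Lemma~\ref{Ltwo} it is the only finite direction at $v_j$ whose key polynomials have degree less than $e_{v_j}$.

Lemma~\ref{Lkey} says that, for $\lambda$ past $v_{j-1}$, the point $[\phi_j,\lambda]$ is Mac Lane's inductive valuation determined by $\phi_1\mapsto\lambda_1,\dots,\phi_{j-1}\mapsto\lambda_{j-1},\phi_j\mapsto\lambda$. The data above are thus the ones computed by Mac Lane's algorithm; see \cite{Rut}. We allow negative values, which could be avoided by rescaling $t$.

\subsection{Normal models}

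We recall the standard dictionary between models and valuations. See \cite[\S4]{FT}; part (ii) rests on \cite[Proposition~2.4.4]{Ber} and the connectedness of formal fibers \cite{Bos}. For versions in the language of Mac Lane valuations, see \cite[Chapter~3]{Rut} and \cite[\S3]{KW}.

\begin{prop}\label{Pmodels}\hfill
\begin{enumerate}[\upshape(i)]
\item Sending a model of a smooth projective curve to the valuations of its components gives a bijection from isomorphism classes of models to nonempty finite sets of geometric valuations.
\item Let $\mc Y_V$ be the model of $\proj^1_K$ corresponding to $V$. The fibers of the specialization map over the closed points of $\mc Y_V$ are the connected components of $\B\setminus V$. If $y$ has fiber $U$, then the prime divisors through $y$ are the components corresponding to the boundary points of $U$ and the closures of the closed points in $U$.
\end{enumerate}
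\end{prop}

We write $\mc X_V$ for the normalization of $\mc Y_V$ in $K(X)$. It corresponds to the set of all extensions to $K(X)$ of the members of $V$.

\section{A criterion for regularity}\label{Slocal}

\subsection{Segments and their lattices}

\begin{defn}\label{Dsegment}
Let $\lambda<\lambda'$ lie in $\Q\cup\{\pm\infty\}$, not both infinite. The path $I=\{[\phi,\mu]:\lambda\le\mu\le\lambda'\}$ is a \emph{segment} if $\phi$ is a key polynomial at $[\phi,\lambda]$ and no path to an $f_i$ leaves $I$ at an interior point. It is a \emph{leg} if $\lambda$ or $\lambda'$ is infinite. One end of a leg is a closed point, its \emph{tip}, and the other is a geometric valuation, its \emph{base}.
\end{defn}

Let $I$ be a segment and put $N=\deg\phi$. By Lemma~\ref{Lvalue},
\begin{equation}\label{Eaffine}
[\phi,\mu](f)=e\mu+s/N\qquad\text{on }I,
\end{equation}
where $s$ is a constant and $eN$ is the sum of $n_i\deg f_i$ over those $f_i$ whose paths contain $I$. Lemma~\ref{Lkey} shows that $e$ and $s$ are integers. The \emph{lattice} of $I$ is
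\[
L=\{(a,b)\in\Z^2: as+be\equiv0 \pmod d\}.
\]
A nonzero vector $(a,b)$ with $a\ge0$ \emph{represents} the point $[\phi,b/(aN)]$, where $b/0$ is read as $\pm\infty$. The vectors representing points of $I$ fill out a strictly convex cone. We call $I$ \emph{unimodular} if the primitive vectors of $L$ on the two boundary rays of this cone form a basis of $L$. A subsegment of $I$ has the same $N,e,s$ and $L$.

Suppose $v\in I$ is a geometric valuation, represented by the primitive vector $(a_0,b_0)$ of $\Z^2$. Then $e_v=Na_0$ by Lemma~\ref{Lkey}, and $a_0s+b_0e=e_vv(f)$. So the primitive vector $(a,b)$ of $L$ representing $v$ satisfies $Na=m(v)$, where
\begin{equation}\label{Em}
m(v):=\frac{e_v\,d}{\gcd(d,e_vv(f))}.
\end{equation}

Suppose $I$ is a leg with base $v$. Then $e=\ord_\phi f$ if the tip is $\phi$, and $e=\deg f$ if the tip is $\infty$. So the tip is a branch point exactly when $d\nmid e$. The primitive vector of $L$ representing the tip is $(0,\pm d/\gcd(d,e))$. We put
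\begin{equation}\label{Er}
r(I):=\frac{e_v}{N}\cdot\frac{d}{\gcd(d,e)} .
\end{equation}

\subsection{The local computation}

We say that a segment $I$ \emph{spans} a connected component $U$ of $\B\setminus V$ if $U$ contains the interior of $I$ and the boundary of $U$ consists of those ends of $I$ that are valuations.

\begin{prop}\label{Plocal}
Let $y\in\mc Y_V$ be a closed point whose fiber $U$ is spanned by a unimodular segment $I$. Let $v$ be an end of $I$ that is a valuation, and let $D$ be the corresponding component. Let $D'$ be the component corresponding to the other end $v'$ or, if $I$ is a leg, the closure of the tip. Let $x\in\mc X_V$ lie above $y$.
\begin{enumerate}[\upshape(i)]
\item $\mc X_V$ is regular at $x$, and near $x$ the reduced preimages $E,E'$ of $D,D'$ are regular curves crossing transversally. The special fiber near $x$ is $m(v)E$ if $I$ is a leg, and $m(v)E+m(v')E'$ otherwise.
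\item Only one point of the normalization $\widetilde D\cong\proj^1_k$ of $D$ lies over $y$. If $I$ is a leg, then $E\to\widetilde D$ has ramification index $r(I)$ at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u=(a,b)$ and $u'=(a',b')$ be the primitive vectors of $L$ representing $v$ and the other end. Let $\alpha$ be a root of $\phi$, and choose a polynomial $\psi$ of degree less than $N$ with $v_K(\psi(\alpha))=1/N$. We say that $\psi^i\phi^j$ is the \emph{monomial} with \emph{exponent} $p=(i,j)$. Up to fixed positive factors, its orders along $D$ and $D'$ are $p\cdot u$ and $p\cdot u'$.

\emph{Step 1: reduction to monomials.}
A closed point in $U$, other than a tip, has a path that leaves $I$ at an interior point. It therefore has degree at least $N$ and is neither $\phi$ nor a factor of $f$. By Proposition~\ref{Pmodels}(ii), the divisors of $\phi$, of $f$, and of all nonzero polynomials of degree less than $N$ are supported on $D\cup D'$ near $y$. As $\mc Y_V$ is normal, a function with trivial divisor near $y$ is a unit at $y$. Comparing orders along $D$ and $D'$ by means of Lemma~\ref{Lkey} and \eqref{Eaffine}, we find that each nonzero polynomial of degree less than $N$ is a unit times a power of $\psi$, that $\pi$ is a unit times $\psi^N$, and that
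\[
f=\epsilon\,\psi^s\phi^e\qquad\text{with }\epsilon\in\mc O_{\mc Y_V,y}^\times .
\]

\emph{Step 2: the valuation at $y$.}
A \emph{branch} of a curve at a point is a point of its normalization above it. Composing $\ord_D$ with the order of vanishing on a branch of $D$ at $y$ gives a rank two valuation $\nu$ of $K(t)$, centered at $y$. The monomial with exponent $p$ has positive value if $p\cdot u>0$. It also has positive value if $p\cdot u=0<p\cdot u'$, since it then lies in the maximal ideal at $y$. Thus distinct monomials have distinct values, and the order of these values does not depend on the branch.

By Step 1, the nonzero terms in the $\phi$-adic expansion of a polynomial are units times distinct monomials. The polynomial therefore has the value of the least of these monomials. It follows that $\nu$, and hence the branch, is unique. It also follows that taking exponents identifies the value group of $\nu$ with $\Z^2$.

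\emph{Step 3: counting extensions.}
Let $c=\gcd(d,e,s)$. The function $\zeta=z^{d/c}\psi^{-s/c}\phi^{-e/c}$ satisfies $\zeta^c=\epsilon$, so it is a unit at every point above $y$. A generator of $G$ multiplies $\zeta$ by a primitive $c$th root of unity. Hence there are at least $c$ points above $y$, and each lies on the preimage of $D$.

Each branch of this preimage at one of these points gives an extension $\tilde\nu$ of $\nu$ to $K(X)$, and different branches give different extensions. We have $\tilde\nu(z)=(s,e)/d$. So the value group of $\tilde\nu$ contains the dual lattice
\[
L^\vee=\Z^2+\Z\cdot(s,e)/d,
\]
in which $\Z^2$ has index $d/c$. By the fundamental inequality \cite[\S3.3]{EP}, the ramification indices of the extensions of $\nu$ add up to at most $d$. Therefore there are exactly $c$ points above $y$, the preimage $E$ of $D$ has exactly one branch at $x$, and the corresponding $\tilde\nu$ has value group exactly $L^\vee$.

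\emph{Step 4: local parameters.}
Give $z$ the exponent $(s,e)/d$. Since $I$ is unimodular, we can choose monomials $\xi,\xi'$ in $\psi,\phi,z$ whose exponents form the basis of $L^\vee$ dual to $u,u'$. Their $d$th powers are units times monomials in $\psi,\phi$. So near $x$ the divisors of $\xi$ and $\xi'$ are effective, with supports $E$ and $E'$ respectively.

The values of $\xi$ and $\xi'$ generate the value group of $\tilde\nu$, and $\ord_E\xi'=0$. Hence $\ord_E\xi=1$, and $\xi'$ restricts to a uniformizer on the unique branch of $E$ at $x$. By normality, the first fact gives $\mc O_{\mc X_V,x}/(\xi)=\mc O_{E,x}$. By Nakayama's lemma, the second shows that $\mc O_{E,x}$ equals its normalization and has maximal ideal $(\xi')$. Thus $\xi,\xi'$ generate the maximal ideal at $x$. So $\mc X_V$ is regular at $x$, and $E$ and $E'$ are cut out by a system of parameters.

Finally, the monomial with exponent $p$ is a unit times $\xi^{p\cdot u}\xi'^{\,p\cdot u'}$. Taking $p=(N,0)$ gives $\divi\pi=NaE+Na'E'$, which completes the proof of (i). Let $(a_0,b_0)$ be the primitive vector of $\Z^2$ on the ray of $u$. By Step 2, the monomial with exponent $(-b_0,a_0)$, or its inverse, is a uniformizer of $\widetilde D$ at $y$. If $I$ is a leg, its order on $E$ at $x$ is $\pm a_0d/\gcd(d,e)=\pm r(I)$. This proves (ii).
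\end{proof}

\section{Construction of a regular normal crossings model}\label{Sconstruction}

\subsection{The choice of coordinate}\label{Scoordinate}

We choose $t$ so that
\begin{equation}\label{Ecoord}
\text{$\infty$ is a branch point, or the least valuation of a root of $f$ is not an integer.}
\end{equation}
If some branch point is $K$-rational, move it to $\infty$. Otherwise each $f_i$ has a first predecessor $[t-\beta_i,\mu_i]$. Here $\mu_i$ is the largest valuation of the difference between a root of $f_i$ and an element of $K$, and $\mu_i\notin\Z$ by \eqref{Ecusp}. Choose $i$ with $\mu_i$ largest, and replace $t$ by $1/(t-\beta_i)$. The least valuation of a branch point is then $-\mu_i$.

\subsection{The algorithm}

We recall the Hirzebruch--Jung subdivision of a strictly convex rational cone with respect to a lattice $L$ of rank two (\cite[\S1.6]{Oda}, \cite[\S2.6]{Ful}). Take the convex hull of the nonzero points of $L$ in the cone, and list in order the points $u_0,\dots,u_{l+1}$ of $L$ on its bounded sides. Then $u_0$ and $u_{l+1}$ are the primitive vectors on the boundary rays, any two consecutive $u_i$ form a basis of $L$, and
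\begin{equation}\label{EHJ}
u_{i-1}+u_{i+1}=q_iu_i\quad\text{with integers }q_i\ge2\qquad(1\le i\le l).
\end{equation}
To compute the $u_i$, choose a basis of $L$ in which $u_0=(0,1)$ and $u_{l+1}=(n,-q)$ with $0\le q<n$. Then $u_1=(1,0)$. If $q=0$ then $l=0$, and otherwise $n/q=q_1-1/(q_2-\cdots-1/q_l)$.

\begin{algo}\label{Areg}
Assume \eqref{Ecoord}.
\begin{enumerate}[(1)]
\item Take the union of the paths to the $f_i$. Whenever the cusp of a predecessor of some $f_i$ contains no factor of $f$, add one path from that predecessor to a key polynomial in its cusp. Call the resulting tree $T$.
\item The \emph{vertices} of $T$ are the points at which it has at least three directions. They are the predecessors of the $f_i$ and the points where the paths to two of the $f_i$ separate. They cut $T$ into closed \emph{edges}, which are segments by Lemma~\ref{Ltree}(i) below.
\item For each edge, form the Hirzebruch--Jung subdivision of its cone with respect to its lattice. Let $V_{\reg}$ be the set of all valuations represented by the resulting vectors $u_i$.
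\end{enumerate}
\end{algo}

Note that a predecessor $v_j$ of $f_i$ is indeed a vertex, since $T$ meets the direction of $\infty$, the direction of $f_i$, and the cusp. Note also that $V_{\reg}$ contains every vertex.

\begin{lemma}\label{Ltree}\hfill
\begin{enumerate}[\upshape(i)]
\item The tree $T$ has a vertex, and each of its edges is a segment.
\item If an edge $I$ of $T$ is a leg, then $r(I)\ge2$.
\item Let $v\in T$ be a geometric valuation and let $U$ be a direction at $v$ that does not meet $T$. The path from $v$ to a key polynomial in $U$ is a unimodular leg with $r=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If there were no vertex, $f$ would have at most one irreducible factor and that factor would be linear, so $X$ would have genus $0$. No path to an $f_i$ leaves an edge at an interior point, so we need only find the key polynomial. For an added path we take its tip. Any other edge lies on the path to some $f_i$. In the notation of \S\ref{Skey}, it lies between two consecutive members $v_{j-1},v_j$ of the sequence $\infty,v_1,\dots,v_n,v_{n+1}:=f_i$, and we take $\phi_j$.

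(ii) If the tip is a branch point, then $d\nmid e$. If $I$ is an added path with base $v$, then $e_v>N$ by \eqref{Ecusp}. In the remaining case the tip is $\infty$ and the least valuation $\lambda$ of a root of $f$ is not an integer. The paths to all the $f_i$ then pass through $v=[t,\lambda]$, and no predecessor comes before $v$. Moreover, $v$ is the first predecessor of any $f_i$ with a root of valuation $\lambda$. So $v$ is the base of $I$, and $e_v>1=N$.

(iii) Take the edge that contains $v$ and the points just before $v$, and let $\phi$ be the polynomial chosen for it in (i). Then $\phi$ has the least degree of any closed point in any finite direction at $v$. The direction of $\phi$ at $v$ meets $T$: it contains the tip of an added path, or contains $f_i$, or is the cusp of $v=v_j$. So $U$ is a different finite direction, and its key polynomials have degree $e_v$ by Lemma~\ref{Ltwo}. The leg in question thus has $N=e_v$ and $e=0$, so $r=1$. Its lattice is $a\Z\times\Z$ with $a=d/\gcd(d,s)$. Its ends are represented by $(0,1)$ and by a vector of the form $(a,ab_0)$ with $b_0\in\Z$, and these form a basis.
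\end{proof}

\begin{theorem}\label{Treg}
The model $\mc X_{\reg}:=\mc X_{V_{\reg}}$ is regular with strict normal crossings. Its components above $v\in V_{\reg}$ have multiplicity $m(v)$.
\end{theorem}

\begin{proof}
Let $U$ be a connected component of $\B\setminus V_{\reg}$. If $U$ meets $T$, it is spanned by the part of an edge between the points represented by two consecutive vectors $u_i,u_{i+1}$, and this segment is unimodular. If $U$ does not meet $T$, it is a direction at a point of $V_{\reg}$, and it is spanned by a unimodular leg by Lemma~\ref{Ltree}(iii). So Proposition~\ref{Plocal} applies at every closed point.
\end{proof}

\section{The minimal regular normal crossings model}\label{Sminimal}

Call an edge of $T$ a \emph{bare leg} if it is a leg that meets $V_{\reg}$ only in its base.

\begin{defn}\label{Dfold}
A vertex $v$ of $T$ is a \emph{fold} if exactly three edges meet at $v$, two of them are bare legs with $r=2$, and the third contains a next point $v'$ of $V_{\reg}$, with $m(v)=2m(v')$. We let $V_{\min}$ be $V_{\reg}$ with its folds removed.
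\end{defn}

\begin{prop}\label{Pfold}
A component $E$ of $\mc X_{\reg}$ is contractible if and only if it lies above a fold. In that case $E$ contains exactly two nodes, and an element of $G$ interchanges them.
\end{prop}

\begin{proof}
Let $E$ lie above $v\in V_{\reg}$, and let $D$ be the corresponding component of $\mc Y_{V_{\reg}}$. The map $E\to\widetilde D\cong\proj^1_k$ is a cyclic cover whose Galois group is a subquotient of $G$. Let $\delta$ be its degree.

Suppose first that $v$ is not a vertex. Then $v$ is represented by a vector $u_i$ with $1\le i\le l$ on some edge. Write $u_j=(a_j,b_j)$. For $j=i\pm1$, either $a_j=0$ or $E$ meets a component of multiplicity $Na_j$ above the valuation represented by $u_j$. By \eqref{Eself} and \eqref{EHJ},
\[
-a_iE^2\ \ge\ a_{i-1}+a_{i+1}\ \ge\ 2a_i ,
\]
so $E$ is not exceptional.

Now let $v$ be a vertex. By Propositions~\ref{Pmodels} and~\ref{Plocal}, the points of $\widetilde D$ correspond to the directions at $v$. By Proposition~\ref{Plocal} and Lemma~\ref{Ltree}, they are of three kinds.
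\begin{enumerate}[(a)]
\item The direction is along an edge that contains another point of $V_{\reg}$. Every point of $E$ above it is a node.
\item The direction is along a bare leg $I$. No point above it is a node, and the ramification index is $r(I)\ge2$.
\item The direction does not meet $T$. No point above it is a node, and the cover is unramified there.
\end{enumerate}
As $v$ is a vertex, at least three points are of kind (a) or (b).

Assume that $E$ is contractible. Then $E\cong\proj^1_k$, so the tame cyclic cover $E\to\widetilde D$ has no branch points if $\delta=1$ and exactly two if $\delta>1$. If $\delta=1$, there are at least three points of kind (a) and hence three nodes on $E$, which is impossible. So $\delta>1$. At least one point of kind (a) is then unramified, and it gives $\delta$ nodes on $E$. Hence $\delta=2$ and there is no other point of kind (a). The two branch points must therefore be of kind (b), with $r=2$. If $v'$ is the neighbor of $v$ in $V_{\reg}$, then \eqref{Eself} reads $m(v)=2m(v')$. So $v$ is a fold.

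Conversely, let $v$ be a fold. The quotient of $E$ by the subgroup of order $2$ of the Galois group is a tame cover of $\proj^1_k$ with at most one branch point. By the Riemann--Hurwitz formula it is trivial, so $\delta=2$. The same formula shows that the number of branch points is even. So the point of kind (a) is unramified and $E\cong\proj^1_k$. Thus $E$ contains exactly two nodes, which are conjugate under $G$, and $E^2=-2m(v')/m(v)=-1$.
\end{proof}

We can now prove the precise form of Theorem~\ref{Tmain}.

\begin{theorem}\label{Tmin}
Choose $t$ as in \S\ref{Scoordinate}, construct $V_{\reg}$ by Algorithm~\ref{Areg}, and remove the folds to obtain $V_{\min}$. Then the normalization of $\mc Y_{V_{\min}}$ in $K(X)$ is the minimal regular normal crossings model of $X$.
\end{theorem}

\begin{proof}
The components of $\mc X_{\reg}$ above the folds are contractible by Proposition~\ref{Pfold}, and they are pairwise disjoint by Lemma~\ref{Lminimal}(i). Contracting all of them gives a regular normal crossings model $\mc X$. By Proposition~\ref{Pmodels}(i) we have $\mc X=\mc X_{V_{\min}}$, and in particular $G$ acts on $\mc X$.

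By Lemma~\ref{Lminimal}(ii), it remains to show that no component $F$ of $\mc X$ is contractible. Suppose one is. If $F$ avoids the images of the contracted curves, then it was already contractible on $\mc X_{\reg}$ and so lay above a fold, which is absurd. So $F$ passes through the image $x$ of a contracted curve. By Proposition~\ref{Pfold}, $x$ is a node whose two branches are interchanged by some $\sigma\in G$. Since $F$ is smooth, it contains only one of these branches. Then $F$ and $\sigma F$ are distinct exceptional curves that meet at $x$, contradicting Lemma~\ref{Lminimal}(i).
\end{proof}

\section{Examples}\label{Sexamples}

\begin{example}
Let $X$ be given by $z^5=f=t^3-\pi^2$, with $\chara k\ne5$ and $\chara K\ne3$. The point $\infty$ is a branch point. The tree $T$ has one vertex, $[t,2/3]$, and three legs.
\[
\begin{array}{c|c|c|l}
\text{tip}&\phi&(N,e,s)&\text{vectors }u_i,\text{ starting from the vertex}\\ \hline
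\infty&t&(1,3,0)&(15,10),\ (8,5),\ (1,0),\ (0,-5)\\
t&t&(1,0,2)&(15,10),\ (10,7),\ (5,4),\ (0,1)\\
f&f&(3,1,0)&(5,30),\ (4,25),\ (3,20),\ (2,15),\ (1,10),\ (0,5)
\end{array}
\]
No leg is bare, so there is no fold. Thus $V_{\min}$ consists of the $[t,\mu]$ with $\mu=0,\frac58,\frac23,\frac7{10},\frac45$ and the $[f,\mu]$ with $\mu=\frac{25}{12},\frac{20}9,\frac52,\frac{10}3$. The multiplicities are $1,8,15,10,5$ and $12,9,6,3$. This is the configuration containing $E_8$ that appears in \cite[\S8.2]{OS25}.
\end{example}

\begin{example}
Let $X$ be given by $z^2=(t-1)(t^2-\pi)$, with $\chara k\ne2$. The vertices are $v'=[t,0]$ and $v=[t,1/2]$. All five edges are unimodular, so $V_{\reg}=\{v,v'\}$. The legs from $v$ to $t$ and to $t^2-\pi$ both have $r=2$, and $m(v)=2=2m(v')$. So $v$ is a fold and $V_{\min}=\{v'\}$. We recover the Weierstrass model, whose special fiber is a nodal cubic.
\end{example}

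\begin{example}
Let $X$ be given by $z^6=\pi(t^3-\pi)((t-1)^3-\pi)$, with $\chara k\nmid6$. This is the last example of \cite{OS25}, where the Gauss valuation has to be removed by a separate criterion. Following \S\ref{Scoordinate}, we replace $t$ by $1/t$, which gives
\[
f=\pi(\pi t^3-1)\big((t-1)^3+\pi t^3\big).
\]
The vertices are $[t-1,-1/3]$ and $[t-1,1/3]$. The edge between them has $(N,e,s)=(1,3,1)$, and $(3,-1),(3,1)$ is a basis of its lattice. The four legs are unimodular as well, and both vertices have $m=3$. So $V_{\min}=V_{\reg}$ consists of the two vertices, and the Gauss valuation never enters. In the original coordinate, the two valuations are $[t,1/3]$ and $[t-1,1/3]$.
\end{example}

\end{document}
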